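\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\fC}{\mathfrak C}
\newcommand{\eE}{\mathcal E}
\newcommand{\eG}{\mathcal G}
\newcommand{\eN}{\mathcal N}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

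\title[Concentration for random Morse functions]{Exponential concentration for the critical points of random Morse functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u^\ve$ be a Gaussian superposition of Laplace eigenfunctions on a closed Riemann manifold of dimension $m$, with variances $w(\ve\sqrt{\lambda_k})$. Nicolaescu found the limit as $\ve\to0$ of the expected distribution of its critical values. We prove that the empirical distribution converges as well, and we estimate the probability of a deviation. For every metric and every weight $w$, smooth or not, a deficit of critical points has probability at most $\exp(-c\ve^{-m})$ and an excess has probability $O(\ve^\infty)$. Neither bound can be improved in the class of Schwartz weights. If the metric is analytic and $w$ decays like $e^{-t^\alpha}$, $0<\alpha\le\infty$, then an excess is also exponentially unlikely. We obtain the optimal speed $\ve^{-m}$ on surfaces, whenever $\alpha(m-2)\le m$, and on spheres and tori of any dimension.
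\end{abstract}

\maketitle
\tableofcontents

\section{Overview}

\subsection{The setup}
Let $(M,g)$ be a closed connected smooth Riemann manifold of dimension $m\ge2$ and volume $1$. Let $(\Psi_k)_{k\ge0}$ be a real orthonormal eigenbasis of its nonnegative Laplacian, with eigenvalues $\lambda_0\le\lambda_1\le\cdots$. By a \emph{weight} we mean a bounded function $w:[0,\infty)\to[0,\infty)$ that is continuous almost everywhere, has positive integral, and is $O(t^{-n})$ at infinity for every $n$. It is a \emph{Schwartz weight} if its even extension is a Schwartz function. With independent standard normal variables $X_k$ we form
\[
u^\ve=\sum_{k\ge0}X_k\,w\bigl(\ve\sqrt{\lambda_k}\bigr)^{1/2}\Psi_k .
\]
For small $\ve$ this is almost surely a smooth Morse function. We record its critical points, with their normalized values and Hessians, in the random measure
\[
\fC^\ve(\phi):=\ve^m\sum_{p\in\Cr(u^\ve)}\phi\Bigl(p,\ \ve^{\frac m2}u^\ve(p),\ \spec\bigl(\ve^{\frac m2+2}\Hess_pu^\ve\bigr)\Bigr).
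\]
Here $\spec$ lists the eigenvalues in increasing order, and $\phi$ is a \emph{test function}, that is, a bounded continuous function on $M\times\bR\times\bR^m$.

Let $s_m,d_m,h_m$ be the integrals of $1,\ \xi_1^2,\ \xi_1^2\xi_2^2$ against $(2\pi)^{-m}w(|\xi|)\,d\xi$ on $\bR^m$. Let $(S,H)$ be the centered Gaussian pair, with $S$ a scalar and $H$ a symmetric $m\times m$ matrix, such that
\[
\bE S^2=s_m,\qquad \bE SH_{ij}=-d_m\delta_{ij},\qquad \bE H_{ij}H_{kl}=h_m(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}).
\]
Define
\[
\fC(\phi):=(2\pi d_m)^{-\frac m2}\int_M\bE\bigl[\,|\det H|\,\phi(p,S,\spec H)\bigr]\,dV_g(p),\qquad C_m(w):=\fC(1),
\]
and let $\varsigma$ be the marginal of $\fC/C_m(w)$ in the value variable.

The main theorem of \cite{N} (Theorem 1.3 and Corollary 1.4 there) concerns Schwartz weights. It says that $\ve^m\bE|\Cr(u^\ve)|\to C_m(w)$ and that the \emph{expected} distribution of the normalized critical values tends to $\varsigma$. It also describes $\varsigma$ through the Gaussian orthogonal ensemble of size $m+1$. We ask whether a single sample $u^\ve$ obeys the same law, and how small the probability is that it does not.

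\subsection{Statements of the main results}
The first result needs no assumption on the metric or the weight.

\begin{theorem}\label{th:smooth}
Let $\phi\ge0$ be a test function and $\delta>0$.

\noindent{\rm(a)} There is $c>0$ such that $\bP\bigl(\fC^\ve(\phi)<\fC(\phi)-\delta\bigr)\le\exp(-c\ve^{-m})$ for small $\ve$.

\noindent{\rm(b)} For every $N>0$ we have $\bP\bigl(\fC^\ve(\phi)>\fC(\phi)+\delta\bigr)=O(\ve^N)$.
\end{theorem}

We say that a weight has \emph{order} $\alpha\in(0,\infty)$ if for some $C>0$
\[
C^{-1}e^{-Ct^\alpha}\le w(t)\le Ce^{-t^\alpha/C},\qquad t\ge0,
\]
and that it has order $\infty$ if its support is compact. Our main result is the following.

\begin{theorem}[\textbf{Exponential concentration}]\label{th:main}
Suppose that $(M,g)$ is real analytic and that $w$ has order $\alpha\in(0,\infty]$. Set
\[
\gamma:=\begin{cases}m,&\alpha\le1,\\ \min\bigl(m,\frac{2\alpha}{\alpha-1}\bigr),&1<\alpha<\infty,\\ 2,&\alpha=\infty.\end{cases}
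\]
For every test function $\phi$ and every $\delta>0$ there is $c>0$ such that, for small $\ve$,
\begin{equation}\label{eq:main}
\bP\bigl(\,|\fC^\ve(\phi)-\fC(\phi)|>\delta\,\bigr)\le\exp(-c\ve^{-\gamma}).
\end{equation}
If $(M,g)$ is a round sphere or a flat torus, then \eqref{eq:main} holds with $\gamma=m$ for every $\alpha$, provided that, when $\alpha=\infty$, $w$ has a positive lower bound near $0$.
\end{theorem}

Thus $\gamma=m$ on every analytic surface, and on every analytic manifold if $\alpha(m-2)\le m$.

\begin{corollary}[\textbf{Universality for a single sample}]\label{cor}
{\rm(a)} If $\sum_n\ve_n^N<\infty$ for some $N>0$, then almost surely $\fC^{\ve_n}\to\fC$ weakly.

\noindent{\rm(b)} Let $\delta>0$. The probability that the empirical distribution of the normalized critical values of $u^\ve$ is at Kolmogorov distance more than $\delta$ from $\varsigma$ is $O(\ve^N)$ for every $N$. Under the assumptions of Theorem \ref{th:main} it is at most $\exp(-c\ve^{-\gamma})$ for small $\ve$.
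\end{corollary}

One might hope that \eqref{eq:main} holds with $\gamma=m$ for all Schwartz weights. The next theorem shows that the speed $\ve^{-m}$ is never exceeded, and that this hope fails on every manifold.

\begin{theorem}[\textbf{Sharpness}]\label{th:sharp}
Let $(M,g)$ be arbitrary.

\noindent{\rm(a)} For every weight there are $\delta,C>0$ such that, for small $\ve$, each of the events $\fC^\ve(1)<C_m(w)-\delta$ and $\fC^\ve(1)>C_m(w)+\delta$ has probability at least $\exp(-C\ve^{-m})$.

\noindent{\rm(b)} Let $\mathfrak p(\ve)>0$ be $O(\ve^N)$ for every $N$. There are a Schwartz weight and a sequence $\ve_j\to0$ such that $\bP\bigl(\fC^{\ve_j}(1)\ge j\bigr)\ge\mathfrak p(\ve_j)$.
\end{theorem}

\begin{remark}
We do not know whether $\gamma=m$ is valid for all analytic metrics when $\alpha(m-2)>m$, nor whether analyticity of the metric is necessary in Theorem \ref{th:main}.
\end{remark}

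\subsection{Some perspective}
The expectation was studied in \cite{N} for Schwartz weights and in \cite{N2} for the sharp cutoff. On flat tori, a central limit theorem and a strong law for the positions of the critical points are proved in \cite{N3,FN}. For monochromatic waves on generic manifolds, Canzani and Hanin \cite{CH} obtained a variance bound.

The strongest general deviation bounds we know are those of Ancona, Gass, Letendre and Stecconi \cite{AGLS}, who build on the finiteness of moments established in \cite{AL,GS}. They treat fields on Euclidean domains with a stationary scaling limit and square integrable correlations, and obtain cumulant asymptotics and bounds of every polynomial order. Theorem \ref{th:smooth}(b) gives bounds of that strength for any metric. It includes the critical values and uses no decay of correlations.

Exponential concentration was proved by Nazarov and Sodin \cite{NS} for the number of nodal domains of spherical harmonics, and by Basu, Dembo, Feldheim and Zeitouni \cite{BDFZ} for zeros of stationary processes on the line. Hegde \cite{He} recently bounded, at volume order, the probability that a large ball contains no critical point of a stationary field. Theorem \ref{th:smooth}(a) is an adaptation of the Nazarov--Sodin method, which combines stability with Gaussian isoperimetry.

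That method does not control an excess of critical points, because a small region can hold many nearly degenerate ones. We know of no earlier exponential bound for such an excess in these ensembles when $m\ge2$. Our argument runs as follows. In the Kac--Rice formula a critical point with Hessian determinant about $e^{-s}$ costs a factor $e^{-s}$. To multiply these costs we need a lower bound for the joint covariance of the gradients, although the points may cluster. The Bezoutian of the gradient provides Lagrange interpolation functions of size $e^{Cs}$ for these points. This loss is too large, but we show that it drops to $e^{Cs/\ell}$ on a subset containing a fraction $\ell^{-m}/4$ of the points (Proposition \ref{prop:thin}). For large $\ell$ the cost wins.

Several tools are classical. For Bezoutians see \cite{SS}. Counting by Taylor approximation and B\'ezout's theorem is in the manner of Yomdin \cite{Y}. We select points by maximizing a determinant, as for Fekete points and in the spirit of restricted invertibility \cite{BT}. Lemma \ref{lem:root} was suggested by Macaulay's bound on the growth of Hilbert functions.

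\subsection{The organization of the paper}
Section \ref{s:proofs} contains the proofs and Section \ref{s:ex} lists some examples. Two estimates for analytic metrics are deferred to Appendix \ref{s:spec}.

\subsection{Notations}
We set $D:=\ve^{-m}$ and always take $\ve$ small. Unless stated otherwise, distances, volumes, derivatives, the $L^2$ norm $\|\cdot\|$ and the Laplacian $\Delta$ refer to the metric $\ve^{-2}g$, whose volume is $D$. The functions $\psi_k:=\ve^{m/2}\Psi_k$ are orthonormal, $\sqrt\Delta\,\psi_k=\mu_k\psi_k$ with $\mu_k:=\ve\sqrt{\lambda_k}$, and
\[
F:=\ve^{\frac m2}u^\ve=\sum_kX_kw(\mu_k)^{1/2}\psi_k .
\]
\begin{enumerate}
\item For a square summable sequence $a$ we set $f_a:=\sum_ka_kw(\mu_k)^{1/2}\psi_k$.
\item $J_f(x):=|\det\Hess_xf|$, and $N_\tau$ is the number of critical points of $F$ with $J_F<\tau$.
\item For $s$ a power of $2$, $Y_s$ is the set of critical points of $F$ with $e^{-2s}\le J_F<e^{-s}$. Sums over $s$ run over powers of $2$.
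\item For finite $Y\subset M$, $\Gamma(Y)$ is the covariance matrix of $(dF(x))_{x\in Y}$ in orthonormal frames, and $Y^+$ is the $1$-neighborhood of $Y$.
\item Constants $c,C>0$ may change from line to line. They never depend on $\ve$ or $s$.
\end{enumerate}

\section{Proofs}\label{s:proofs}

\subsection{A Kac--Rice type bound}
Put
\[
\|f\|_{q,x}:=\sup_{y\in M}e^{-\dist(x,y)}\max_{j\le q}|\nabla^jf(y)|,\qquad \eE_q(f):=\int_M(1+\|f\|_{q,x})^2dx .
\]
Note that $\|f\|_{q,y}\le e^{\dist(x,y)}\|f\|_{q,x}$. The metrics $\ve^{-2}g$ have uniformly bounded geometry, and their balls satisfy $\vol B(x,r)\le Cr^m$. So the Sobolev and elliptic estimates give
\begin{equation}\label{eq:sob}
\sup_x\|f\|_{q,x}^2+\int_M\|f\|_{q,x}^2dx\le C_q\bigl\|(1+\Delta)^{\frac{q+m}2}f\bigr\|^2,\qquad \int_M\|f_a\|^2_{q,x}dx\le C_q|a|^2 .
\end{equation}
If $v\ge0$ is bounded and rapidly decreasing, Weyl's law gives $\sum_kv(\mu_k)\le CD$. Hence $\bE\exp\bigl(\sum_k v(\mu_k)X_k^2/(4\sup v)\bigr)\le e^{CD}$, and for a suitable $C$
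\begin{equation}\label{eq:chi}
\bP\Bigl(\sum_kv(\mu_k)X_k^2>CD\Bigr)\le e^{-D}.
\end{equation}
In particular $F$ is almost surely smooth, and
\begin{equation}\label{eq:energy}
\bE\,\eE_q(F)\le C_qD,\qquad \bP\bigl(\eE_q(F)>C_qD\bigr)\le e^{-D}.
\end{equation}

\begin{lemma}\label{lem:mean}
In orthonormal frames, and uniformly in $x$, the covariance of $(F,dF,\Hess F)(x)$ converges to that of $(S,W,H)$, where $W$ is independent of $(S,H)$ and has covariance $d_mI$. The function $F$ is almost surely Morse, $\bE\,\fC^\ve(\phi)\to\fC(\phi)$, and $\bE N_\tau\le C\tau D$.
\end{lemma}

\begin{proof}
For Schwartz weights the first statement is \cite[Prop.~2.2 and Thm.~B.1]{N}. As a quadratic form the covariance is increasing in $w$. Any weight lies between nonnegative even Schwartz functions $w_\pm$ with $\int_0^\infty(w_+-w_-)(1+t)^{m+3}dt$ as small as we wish. This gives the general case.

The limit is nondegenerate, since $aS+\tr(BH)$ has variance $(2\pi)^{-m}\int(a-B\xi\cdot\xi)^2w(|\xi|)d\xi$. The remaining statements follow from Bulinskaya's lemma and the Kac--Rice formula with weights \cite[Ch.~6]{AW}.
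\end{proof}

\begin{lemma}\label{lem:KR}
Let $p\ge1$ be an integer and $\theta>0$. The probability that $F$ has a set $Y$ of $p$ critical points with $\prod_{x\in Y}J_F(x)<\theta^p\sqrt{\det\Gamma(Y)}$ is at most $(e\theta D/p)^p$.
\end{lemma}

\begin{proof}
Apply the weighted Kac--Rice formula \cite[Thm.~6.4]{AW} to $(dF(x_1),\dots,dF(x_p))$ on the open subset of $M^p$ where $\det\Gamma>0$. The weight is the indicator of the stated inequality, an increasing limit of continuous functions. The Jacobian is $\prod J_F(x_i)$ and the density at $0$ is at most $(\det\Gamma)^{-1/2}$. So the integrand is at most $\theta^p$, and the expected number of such unordered sets is at most $(\theta D)^p/p!$.
\end{proof}

\subsection{Stable critical points}
A critical point $x$ of $f$ is \emph{$\tau$-stable} if $J_f(x)\ge\tau$ and $\|f\|_{3,x}\le1/\tau$.

\begin{lemma}\label{lem:stab}
There are $\tau_0,C>0$ with the following property. Let $\tau\le\tau_0$, let $x$ be $\tau$-stable for $f$, and let $\|h\|_{C^2}\le\eta\le\tau^{2m+3}$ on $B(x,\tau^{m+2})$. Then $f+h$ has exactly one critical point $x'$ in this ball. It is nondegenerate and $\dist(x,x')\le C\eta\tau^{-m}$. The value and the Hessian eigenvalues of $f+h$ at $x'$ are within $C\eta\tau^{-m-1}$ of those of $f$ at $x$.
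\end{lemma}

\begin{proof}
The Hessian $H_0$ of $f$ at $x$ satisfies $\|H_0^{-1}\|\le C\tau^{-m}$. In normal coordinates on the ball, the map $y\mapsto y-H_0^{-1}\nabla(f+h)(y)$ has derivative of norm at most $C\tau^{-m}(\tau^{m+1}+\eta)\le\frac12$. It moves the center by at most $C\eta\tau^{-m}<\frac12\tau^{m+2}$. Its unique fixed point is $x'$. The last statement follows from the bound on $\|f\|_{3,x}$.
\end{proof}

Taking $h=0$, we see that $\tau$-stable points are $\tau^{m+2}$-separated. So there are at most $C\tau^{-m(m+2)}D$ of them, and for a given $h$ the map $x\mapsto x'$ is injective.

\begin{lemma}\label{lem:count}
For every $\theta\in(0,1]$ there are $q\ge3$ and $C$ such that any set $Y$ of critical points of a smooth function $f$ with $J_f\ge\tau$ on $Y$, where $0<\tau\le1$, satisfies
\[
|Y|\le C\tau^{-\theta}\bigl(\vol(Y^+)\,\eE_q(f)\bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
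Choose $q$ with $(q-2)\theta/m\ge2m+5$. Fix $z\in M$ and put $\tau_1=c\tau/(1+\|f\|_{q,z})$, with $c=c(q)$ small. The points of $Y\cap B(z,1)$ are $\tau_1$-stable. In normal coordinates at $z$, cover $B(z,1)$ by $Cr^{-m}$ balls of radius $r=\tau_1^{\theta/m}$.

On the double of such a ball, $f$ differs in $C^2$ from its Taylor polynomial of degree $q-1$ by at most $C_qr^{q-2}/\tau_1\le\tau_1^{2m+3}$. By Lemma \ref{lem:stab}, the points of $Y$ in the ball give distinct nondegenerate critical points of this polynomial. By B\'ezout's theorem there are at most $q^m$ of them. Hence
\[
|Y\cap B(z,1)|\le C\tau_1^{-\theta}\le C\tau^{-\theta}(1+\|f\|_{q,z}).
\]
Integrate over $z\in Y^+$ and use the Cauchy--Schwarz inequality.
\end{proof}

\begin{proposition}\label{prop:red}
Let $0\le\phi\le1$, $\delta>0$ and $0<\tau_1\le1$. With probability at least $1-e^{-cD}$,
\[
\fC(\phi)-\delta\le\fC^\ve(\phi)\le\fC(\phi)+\delta+N_{\tau_1}/D .
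\]
\end{proposition}

\begin{proof}
Let $T_\tau(f)$ be the sum of $\phi(x,f(x),\spec\Hess_xf)$ over the $\tau$-stable points of $f$. Let $\tau\le\tau_1$, and let $Y$ be the set of critical points of $F$ that have $J_F\ge\tau_1$ but are not $\tau$-stable. Then $\|F\|_{3,z}\ge1/(e\tau)$ on $Y^+$, so $\vol(Y^+)\le e^2\tau^2\eE_3(F)$. Lemma \ref{lem:count} with $\theta=1$ gives
\begin{equation}\label{eq:unst}
0\le D\fC^\ve(\phi)-T_\tau(F)\le N_{\tau_1}+C\tau\tau_1^{-1}\eE_q(F).
\end{equation}
Using this with $\sqrt\tau$ in place of $\tau_1$, together with \eqref{eq:energy} and Lemma \ref{lem:mean}, we get
\begin{equation}\label{eq:ET}
\bigl|D^{-1}\bE T_\tau(F)-\fC(\phi)\bigr|\le C\sqrt\tau+o(1).
\end{equation}
Fix $\tau$ so small that this is at most $\delta$ for both $\tau$ and $\tau/2$, and that the last term of \eqref{eq:unst} is at most $\delta D$ outside an event of probability $e^{-D}$. Constants may now depend on $\tau$.

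We claim that for some $c_1>0$ and all smooth $f$,
\begin{equation}\label{eq:lip}
|a|^2\le c_1D\ \Longrightarrow\ T_{\tau/2}(f+f_a)\ge T_\tau(f)-\delta D .
\end{equation}
By separation and \eqref{eq:sob}, at most $C\eta^{-2}|a|^2$ of the $\tau$-stable points of $f$ have $\|f_a\|_{3,x}>\eta$. If $\eta$ is small, Lemma \ref{lem:stab} maps the others injectively to $\frac\tau2$-stable points of $f+f_a$. The arguments of $\phi$ stay in a fixed compact set and move by $O(\eta)$, and there are at most $CD$ points. Choosing first $\eta$ and then $c_1$ small proves \eqref{eq:lip}.

Since $T_\tau$ and $T_{\tau/2}$ take values in $[0,CD]$, each of the events
\[
A_1=\{T_\tau(F)\ge D\fC(\phi)-2\delta D\},\qquad A_2=\{T_{\tau/2}(F)\le D\fC(\phi)+2\delta D\}
\]
has probability at least $c$. The Gaussian isoperimetric inequality \cite[Ch.~4]{Bog} then shows that, outside an event of probability $Ce^{-c_1D/4}$, the sequence $(X_k)$ is within $\ell^2$-distance $\sqrt{c_1D}$ of both $A_1$ and $A_2$. In that case \eqref{eq:lip} gives $T_{\tau/2}(F)\ge D\fC(\phi)-3\delta D$ and $T_\tau(F)\le D\fC(\phi)+3\delta D$. Combine this with \eqref{eq:unst} and replace $\delta$ by $\delta/4$.
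\end{proof}

\subsection{Proof of Theorem \ref{th:smooth}}
Part (a) is contained in Proposition \ref{prop:red}. For (b), it suffices to find $s_*$ such that $\sum_{s\ge s_*}|Y_s|\le\delta D$ with probability $1-O(\ve^N)$, since this sum is $N_\tau$ for $\tau=e^{-s_*}$.

\begin{lemma}\label{lem:sep}
Every $1$-separated set $Z\subset M$ has a subset $Z'$ with $|Z'|\ge c|Z|$ and $\det\Gamma(Z')\ge c^{|Z'|}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:mean}, $\Gamma(\{x\})\ge2c_0I$ for all $x$. Let $Z'\subset Z$ maximize $c_0^{-m|Z'|}\det\Gamma(Z')$, where the empty set gives $1$. Let $\zeta_1,\dots,\zeta_{m|Z'|}$ be an orthonormal basis of the Gaussian space spanned by the components of $dF(x)$, $x\in Z'$.

For each $x\in Z$, the conditional covariance of $dF(x)$ given the $\zeta_i$ has determinant at most $c_0^m$, so it has an eigenvalue at most $c_0$. Therefore $\sum_i|\bE\,\zeta_i\,dF(x)|^2\ge c_0$. On the other hand, if $\zeta_i=\sum a_kX_k$ then $\bE\,\zeta_i\,dF(x)=df_a(x)$, and $\sum_{x\in Z}|df_a(x)|^2\le C$ by \eqref{eq:sob}. Thus $c_0|Z|\le Cm|Z'|$.
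\end{proof}

Put $n=N+m$. By Lemma \ref{lem:mean}, with probability $1-O(\ve^N)$ all $Y_s$ with $s>n\log(1/\ve)$ are empty. For $s_*\le s\le n\log(1/\ve)$, let $Z$ be a maximal $1$-separated subset of $Y_s$. Note that $De^{-s/n}\ge1/\ve$. By Lemmas \ref{lem:sep} and \ref{lem:KR}, if $s_*$ is large then
\[
\bP\bigl(|Z|\ge De^{-s/n}\bigr)\le\sum_{p\ge cDe^{-s/n}}\bigl(CDe^{-s}/p\bigr)^p\le2^{1-c/\ve}.
\]
Outside these events $\vol(Y_s^+)\le CDe^{-s/n}$. Lemma \ref{lem:count} with $\theta=1/(8n)$ and $\tau=e^{-2s}$ then gives $|Y_s|\le CDe^{-s/(4n)}$ on the event $\eE_q(F)\le C_qD$. The sum over $s\ge s_*$ is at most $\delta D$ if $s_*$ is large. \qed

\subsection{Thinning interpolating sets}
Let $(k_z)_{z\in\bC^m}$ be the normalized reproducing kernels of the Fock space with parameter $t>0$, or of the polynomials of degree at most $t$ with the Fubini--Study norm. Thus $\langle k_z,k_{z'}\rangle$ is, up to the convention for conjugation,
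\begin{equation}\label{eq:kernels}
e^{\,t z\cdot\bar z'-\frac t2|z|^2-\frac t2|z'|^2}\qquad\text{or}\qquad\frac{(1+z\cdot\bar z')^t}{(1+|z|^2)^{t/2}(1+|z'|^2)^{t/2}} .
\end{equation}
In both cases $c_t\int k_zk_z^*\,d\omega(z)$ is the identity. In the first, $\omega$ is Lebesgue measure and $c_t=(t/\pi)^m$. In the second, $\omega$ is the Fubini--Study probability measure and $c_t=\binom{t+m}m$. In both cases $c_{\ell t}\le\ell^mc_t$ for integers $\ell\ge1$.

\begin{lemma}\label{lem:root}
Let $Y\subset\bR^m$ be finite, $\ell\ge1$ an integer and $\Theta\ge1$. Suppose that the matrix $\bigl(\langle k_x,k_y\rangle^\ell\bigr)_{x,y\in Y}$ is at least $\Theta^{-\ell}I$. Then there are a subset $Y'\subset Y$ with $|Y'|\ge|Y|/(4\ell^m)$ and vectors $v_x$, $x\in Y'$, in the real span of $(k_y)_{y\in Y'}$, such that
\[
\langle v_x,k_y\rangle=\delta_{xy}\quad(x,y\in Y'),\qquad\|v_x\|\le4\Theta .
\]
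\end{lemma}

\begin{proof}
Put $\eta=(4\Theta)^{-2}$ and let $Y'\subset Y$ maximize $\eta^{-|Y'|}\det(\langle k_x,k_y\rangle)_{x,y\in Y'}$. Removing a point does not increase this quantity. So each $k_x$, $x\in Y'$, is at distance at least $\sqrt\eta$ from the span of the others, and the dual basis $(v_x)$ has the required norms. Adding a point does not increase it either. So the projection $P$ onto the span of $(k_x)_{x\in Y'}$ satisfies $\|(1-P)k_x\|^2\le\eta$ for all $x\in Y$.

To bound $|Y'|$ from below we work in the $\ell$-th tensor power. Let $P_i$ be $P$ acting on the $i$-th factor, and let $Q$ be the spectral projection of $\sum_iP_i$ for the eigenvalues $\le\ell/2$. Let $\Pi_Y$ and $\Pi$ be the projections onto the closed spans of the vectors $k_z^{\otimes\ell}$ with $z\in Y$ and $z\in\bC^m$, respectively.

Expanding $(Pk_x+(1-P)k_x)^{\otimes\ell}$ gives $\|Qk_x^{\otimes\ell}\|^2\le2^\ell\eta^{\ell/2}\le\frac12\Theta^{-\ell}$ for $x\in Y$. The Gram matrix of these $k_x^{\otimes\ell}$ is at least $\Theta^{-\ell}I$. Hence $\Pi_Y$ has rank $|Y|$ and
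\[
\tr(\Pi_YQ)\le\Theta^\ell\sum_{x\in Y}\|Qk_x^{\otimes\ell}\|^2\le\tfrac12|Y| .
\]
The inner products of the vectors $k_z^{\otimes\ell}$ are given by \eqref{eq:kernels} with $\ell t$ in place of $t$. So $\Pi=c_{\ell t}\int k_z^{\otimes\ell}(k_z^{\otimes\ell})^*d\omega$, and
\[
\tr(\Pi P_i\Pi)=c_{\ell t}\int\|Pk_z\|^2d\omega(z)=\frac{c_{\ell t}}{c_t}\,|Y'|\le\ell^m|Y'| .
\]
Since $1-Q\le\frac2\ell\sum_iP_i$ and $\Pi_Y\le\Pi$, we conclude that $\frac12|Y|\le\tr(\Pi_Y(1-Q))\le2\ell^m|Y'|$.
\end{proof}

Let $K>0$, $A\ge1$, and let $s$ be a positive integer. A finite set $Y\subset\bR^m$ is \emph{$(K,s,A)$-interpolating} if there are smooth real functions $L_x$, $x\in Y$, supported in $\{|y-x|\le s/K\}$, with
\[
L_x(y)=\delta_{xy}\quad(y\in Y),\qquad|\pa^\beta L_x|\le e^{As}K^{|\beta|}\quad(|\beta|\le s).
\]
Such a set is $e^{-Cs}K^{-1}$-separated, so a ball of radius $s/K$ contains at most $e^{Cs}$ of its points, with $C=C(A,m)$.

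We will use the following cutoffs \cite[Thm.~1.4.2]{H1}. For $r>0$ and $n\ge1$ there is a smooth function $\chi_{r,n}$ supported in $\{|y|\le r\}$ with $\chi_{r,n}(0)=1$ and $|\pa^\beta\chi_{r,n}|\le(Cn/r)^{|\beta|}$ for $|\beta|\le n$.

\begin{proposition}[\textbf{Thinning}]\label{prop:thin}
For each $A$ there is $A'=A'(A,m)$ with the following property. If $\ell,\sigma$ are positive integers and $s=\ell\sigma\ge2m$, then every $(K,s,A)$-interpolating set $Y$ contains a $(K/\ell,\sigma,A')$-interpolating set $Y'$ with $|Y'|\ge|Y|/(4\ell^m)$.
\end{proposition}

\begin{proof}
By scaling we may assume $K=1$. Constants depend only on $A$ and $m$. For $a\in\bR^Y$ put $\nu=\sum a_x\delta_x$ and $G=\sum a_xL_x$, so that $\nu(G)=|a|^2$. The bound on the local number of points gives
\[
\|G\|_{H^s(\bR^m)}\le e^{Cs}|a|,\qquad\|\nu\|_{H^{-m}(\bR^m)}\le e^{Cs}|a| .
\]
The part of $G$ with frequencies $|\xi|>\Lambda$ therefore contributes at most $\Lambda^{m-s}e^{Cs}|a|^2$ to $\nu(G)$. This is at most $\frac12|a|^2$ if $\Lambda=\Lambda(A,m)$ is large. Applying Cauchy--Schwarz to the other part gives $\int_{|\xi|\le\Lambda}|\hat\nu|^2\ge e^{-Cs}|a|^2$. Consequently
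\[
\sum_{x,y}a_xa_ye^{-\frac{|x-y|^2}{2s}}=\Bigl(\frac s{2\pi}\Bigr)^{\frac m2}\int|\hat\nu(\xi)|^2e^{-\frac{s|\xi|^2}2}d\xi\ge e^{-Cs}|a|^2 .
\]
So Lemma \ref{lem:root} applies to the Fock kernels with $t=1/(s\ell)$ and $\Theta=e^{C\sigma}$.

For real $y$ put $h_x(y)=\langle v_x,k_y\rangle$. Since $\langle k_y,k_{y'}\rangle=e^{-t|y-y'|^2/2}$, we have
\[
\|\pa^\beta_yk_y\|^2=t^{|\beta|}\prod_i(2\beta_i-1)!!\le(t|\beta|)^{|\beta|}.
\]
As $t\sigma=\ell^{-2}$, this gives $|\pa^\beta h_x|\le4\Theta\ell^{-|\beta|}$ for $|\beta|\le\sigma$. By the Leibniz rule, the functions $\chi_{s,\sigma}(y-x)h_x(y)$ show that $Y'$ is $(1/\ell,\sigma,A')$-interpolating.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}\label{ss:main}
Choose finitely many analytic charts, each defined near $\{|y|\le4\}$, whose unit balls cover $M$. Take them so small that each carries an analytic function $\vartheta$ with $|d\vartheta|_g=1$, for instance the distance to a nearby point outside the chart. Dilate the coordinates by $1/\ve$ and write $U_r=\{|y|<r/\ve\}$. In these coordinates $\ve^{-2}g$ has coefficients $g_{ij}(\ve y)$, so it is uniformly comparable to the Euclidean metric.

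With the convention $1/\infty=0$, set
\[
K:=s^{1/\alpha}+\ve s,\qquad\ell_s:=Ks^{-1/\alpha}=1+\ve s^{1-1/\alpha}.
\]

\begin{proposition}\label{prop:key}
There are $C,s_*$ and an event $\eG$ of probability at least $1-2e^{-D}$ on which the following holds. For every power of two $s\in[s_*,D]$ there is $Y'\subset Y_s$ such that
\[
\Gamma(Y')\ge e^{-s/m}I,\qquad|Y_s|\le C\ell_s^m|Y'|+CDe^{-s/4}.
\]
For the spheres and tori of Theorem \ref{th:main}, this holds with $\ell_s$ replaced by $1$.
\end{proposition}

\begin{proof}
Let $\Omega(t)=e^{at^\alpha}$, with $a>0$ so small that $w\Omega^2$ is rapidly decreasing. If $\alpha=\infty$, let $\Omega=1$. Let $q$ be given by Lemma \ref{lem:count} for $\theta=\frac18$. By \eqref{eq:chi} and \eqref{eq:energy} we may take
\[
\eG=\bigl\{\|\Omega(\sqrt\Delta)F\|^2\le CD,\ \ \eE_q(F)\le CD\bigr\}.
\]

\smallskip\noindent\textbf{Step 1. Discarding the points where $F$ is large.}
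We have $(1+\mu_k/K)^{2s+1}\le e^{Cs}\Omega(\mu_k)$ whenever $w(\mu_k)>0$. For finite $\alpha$ this follows from $3\log(1+v)\le C+av^\alpha$ and $K^\alpha\ge s$. For $\alpha=\infty$ it holds because $\mu_k\le C$ and $K\ge1$. Lemma \ref{lem:bern}, with $j=2s$ and $\kappa=2K$, now gives in each chart
\[
\|\pa^\beta F\|_{L^2(U_3)}\le e^{Cs}K^{|\beta|}D^{1/2},\qquad|\beta|\le2s .
\]
Let $F^*(z)$ be the maximum of $K^{-|\beta|}|\pa^\beta F(y)|$ over $|\beta|\le s+2$ and $|y-z|\le s/K+C_1$, where $C_1$ bounds the coordinate radius of unit balls. We have $1\le K\le s^C$ and $s/K\le\min(s,1/\ve)$. So the Sobolev inequality on unit balls gives $\int_{U_{3/2}}(F^*)^2\le e^{Cs}D$.

Call $x\in Y_s\cap U_1$ \emph{good} if
\[
|\pa^\beta F(y)|\le e^{A_0s}K^{|\beta|}\qquad\text{for }|\beta|\le s+2,\ |y-x|\le s/K .
\]
On the $1$-neighborhood of the other points of $Y_s\cap U_1$ we have $F^*>e^{A_0s}$. If the constant $A_0$ is large, this neighborhood has volume at most $e^{-s}D$. By Lemma \ref{lem:count} with $\tau=e^{-2s}$, there are at most $CDe^{-s/4}$ such points. Let $Y$ be the set of good points in a chart that has the most of them. Then $|Y_s|\le C|Y|+CDe^{-s/4}$.

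\smallskip\noindent\textbf{Step 2. The Bezoutian.}
Let $\pa^2F$ be the coordinate Hessian and put
\[
\mathcal B(x,y):=\int_0^1\pa^2F\bigl(x+r(y-x)\bigr)dr,\qquad\text{so that}\qquad\mathcal B(x,y)(y-x)=\pa F(y)-\pa F(x).
\]
If $x\ne y$ are both critical, then $\det\mathcal B(x,y)=0$. On the other hand $|\det\mathcal B(x,x)|\ge ce^{-2s}$ for $x\in Y$. By goodness and the Leibniz rule, the functions
\[
L_x(y):=\chi_{s/K,s}(y-x)\,\frac{\det\mathcal B(x,y)}{\det\mathcal B(x,x)}
\]
show that $Y$ is $(K,s,A)$-interpolating, with $A$ independent of $s$ and $\ve$.

\smallskip\noindent\textbf{Step 3. Thinning.}
Let $R$ be a large constant and $\ell$ the power of two in $[R\ell_s,2R\ell_s)$. Put $\sigma=s/\ell$ and $\kappa=K/\ell$. Since $\ell_s\le1+\ve s$ and $s\le\ve^{-m}$,
\[
\frac{s^{1/m}}{4R}\le\sigma\le\frac sR,\qquad\frac{s^{1/\alpha}}{2R}\le\kappa\le\frac{s^{1/\alpha}}R,\qquad\kappa\ge\ve\sigma .
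\]
If $s_*$ is large in terms of $R$, then $\sigma$ is an even integer, $\sigma\ge4m+4$, and $e^{-\sigma}\le\kappa\le e^\sigma$. Proposition \ref{prop:thin} gives a $(\kappa,\sigma,A')$-interpolating set $Y'\subset Y$ with $|Y|\le4\ell^m|Y'|$. We apply Lemma \ref{lem:cov} to $Y'$. Its constants $\Lambda,C$ do not depend on $R$.

If $\alpha<\infty$, part (a) of that lemma gives
\[
\Gamma(Y')\ge\exp\bigl(-Cs/R-C(\Lambda/R)^\alpha s-C\bigr)I .
\]
If $\alpha=\infty$, choose $\rho>0$ near which $w$ has a positive lower bound. This is possible because $w$ is continuous almost everywhere and has positive integral. Since $\kappa\le1/R$, part (b) gives $\Gamma(Y')\ge ce^{-Cs/R}I$ for large $R$. In both cases $\Gamma(Y')\ge e^{-s/m}I$ once $R$, and then $s_*$, are large. This proves the first assertion.

\smallskip\noindent\textbf{Step 4. Spheres and tori.}
Let $B$ be a large constant. If $\ve s^{1-1/\alpha}\le2B$, then $\ell_s$ is bounded and there is nothing to add. Otherwise
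\[
d:=\lceil Bs^{1/\alpha}/\ve\rceil\qquad\text{satisfies}\qquad1/\ve\le d\le s .
\]
In particular $D\le s^m$. In this step the constants $C$ are independent of $B$ and of the integer $\ell$ chosen below.

Let $f$ be the part of $F$ with $\mu_k\le Bs^{1/\alpha}$. On $\eG$, \eqref{eq:sob} shows that $F$ and $f$ have $C^3$ norm at most $CD^{1/2}$. It also shows that $\|F-f\|_{C^2}\le e^{-B's}$, where $B'$ is as large as we wish if $B$ is large. (If $\alpha=\infty$, then $f=F$ for large $B$.) The points of $Y_s$ are thus $e^{-2s}$-stable, and $|Y_s|\le e^{Cs}$. Lemma \ref{lem:stab} gives distinct critical points $x^*$ of $f$, for $x\in Y_s$, with $\dist(x,x^*)\le e^{(C-B')s}$ and $J_f(x^*)\ge\frac12e^{-2s}$.

We now use undilated rational charts. On the sphere take stereographic coordinates $y$ and put $\varrho=1+|y|^2$. On the torus take $y_i=\tan(\theta_i/2)$, where the $\theta_i$ are angular coordinates, and put $\varrho=\prod(1+y_i^2)$. Say that a function has frequency $\le n$ if it is a combination of the $\Psi_k$ with $\sqrt{\lambda_k}\le n$. These functions are spherical or trigonometric polynomials, so:
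\begin{enumerate}
\item[(i)] since $f$ has frequency $\le d$, $\varrho^nf$ is a polynomial of degree $\le Cd$ for some $n\le Cd$;
\item[(ii)] if $P$ is a polynomial of degree $\le n$, then $P/\varrho^n$ has frequency $\le Cn$.
\end{enumerate}
Finitely many balls $\{|y|<1\}$ of such charts cover $M$. Let $Y$ be the part of $Y_s$ in one that contains the most points.

By (i), $\varrho^{n+1}\pa f$ is a polynomial map of degree $\le Cd$. It is bounded by $e^{Cs}$ on the unit cube, hence so is the sum of the absolute values of its coefficients. At each $x^*$ it vanishes and has Jacobian at least $e^{-Cs}$ in absolute value. Its Bezoutian, formed as in Step 2 but without a cutoff, gives polynomials $L_x$ of degree $\le C_2d$, with coefficient sum $\le e^{Cs}$, such that $L_x(y^*)=\delta_{xy}$ for $x,y\in Y$. Fix $B$ so large that the matrix $(L_x(y))_{x,y\in Y}$ is within $\frac12$ of the identity in operator norm.

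Let $\ell$ be a large constant and $t=\lceil C_2d/\ell\rceil$, so that $\ell t\le2C_2d$ for small $\ve$. In the space with reproducing kernel $(1+z\cdot\bar z')^{\ell t}$ the monomials have norm at most $1$, so the $L_x$ have norm at most $e^{Cs}$. Pair a combination of the normalized kernels at $Y$ with each $L_x$. Since $|Y|\le e^{Cs}$ and $(1+|y|^2)^{\ell t}\le e^{Cs}$ on $Y$, we find that the Gram matrix of these kernels is at least $e^{-Cs}I$.

Lemma \ref{lem:root}, with $\Theta=e^{Cs/\ell}$, gives $Y'\subset Y$ with $|Y|\le4\ell^m|Y'|$. The functions
\[
h_x(y):=\langle v_x,k_y\rangle\Bigl(\frac{1+|y|^2}{1+|x|^2}\Bigr)^{t/2},\qquad x\in Y',
\]
are real polynomials of degree $\le t$, with $h_x(y)=\delta_{xy}$ on $Y'$ and $|h_x|\le4\Theta\varrho^{t/2}$. They are linearly independent, so $|Y'|\le(t+1)^m$. For vectors $b_x\in\bR^m$ put
\[
G(y):=\sum_{x\in Y'}h_x(y)^2\,b_x\cdot(y-x)\Bigl(\frac{\varrho(x)}{\varrho(y)}\Bigr)^{2t+1}.
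\]
Then $\pa G(x)=b_x$ on $Y'$ and $\|G\|\le s^Ce^{Cs/\ell}|b|$. By (ii), $G$ is a combination of the $\psi_k$ with $\mu_k\le\mu:=CBs^{1/\alpha}/\ell$. For the functional $\nu(\psi)=\sum_xb_x\cdot\pa\psi(x)$ we obtain
\[
|b|^4=\nu(G)^2\le\|G\|^2\sum_{\mu_k\le\mu}\nu(\psi_k)^2,\qquad\text{while}\qquad\bE\,\nu(F)^2=\sum_kw(\mu_k)\nu(\psi_k)^2 .
\]
Passing to orthonormal frames costs a power of $\ve$, and $\ve\ge1/s$. Hence
\[
\Gamma(Y')\ge s^{-C}e^{-Cs/\ell}\bigl(\inf\nolimits_{[0,\mu]}w\bigr)I\ge e^{-s/m}I
\]
if $\ell$ is large and $\ve$ is small.
\end{proof}

We can now prove Theorem \ref{th:main}. We may assume $0\le\phi\le1$. Put $V=\ve^{-\gamma}\le D$. By Proposition \ref{prop:red}, it suffices to show that $\sum_{s\ge s_*}|Y_s|\le\delta D$ with probability $1-e^{-cV}$ when $s_*$ is large.

Fix a small $\eta>0$. By Lemma \ref{lem:mean}, all $Y_s$ with $s>\eta V$ are empty, outside an event of probability $CDe^{-\eta V}$. For $s_*\le s\le\eta V$ put $p=\lceil V/s+De^{-s/4}\rceil$. Suppose that the set $Y'$ of Proposition \ref{prop:key} has at least $p$ points. Any subset $Z\subset Y'$ with $p$ points satisfies
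\[
\prod_{x\in Z}J_F(x)<e^{-sp}\le e^{-sp/2}\sqrt{\det\Gamma(Z)} .
\]
By Lemma \ref{lem:KR}, such a set exists with probability at most $e^{(1-s/4)p}\le e^{-V/8}$. There are only $O(\log D)$ values of $s$. So with probability $1-e^{-cV}$,
\begin{equation}\label{eq:sum}
\sum_{s\ge s_*}|Y_s|\le C\sum_{s_*\le s\le\eta V}\ell_s^m\Bigl(\frac Vs+De^{-s/4}\Bigr).
\end{equation}
For spheres and tori we may replace $\ell_s$ by $1$, and the right side is at most $CD/s_*$ even for $V=D$.

In general put $\zeta=m(1-1/\alpha)-1$. Then $\ell_s\le2s$ and $\ell_s^m\le C(1+s^{\zeta+1}/D)$, so \eqref{eq:sum} is at most
\[
\frac{CD}{s_*}+\frac{CV}D\sum_{s\le\eta V}s^\zeta .
\]
If $\zeta\le0$, the second term is $O(\log D)$. If $\zeta>0$, it is at most $C\eta^\zeta V^{\zeta+1}/D\le C\eta^\zeta D$, because $\gamma(1-1/\alpha)\le2$. Taking $s_*$ large and $\eta$ small completes the proof. \qed

\subsection{Proof of Corollary \ref{cor}}
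For (a), apply Theorem \ref{th:smooth} and the Borel--Cantelli lemma to a countable family of nonnegative test functions that determines weak convergence. For (b), note that $\varsigma$ has a density. So the Kolmogorov distance is at most $\delta$ as soon as $|\fC^\ve(\phi)-\fC(\phi)|$ is small enough for $\phi=1$ and for finitely many continuous approximations of indicators of half-lines. \qed

\subsection{Proof of Theorem \ref{th:sharp}}
(a) The law of $H/\sqrt{h_m}$ does not depend on $w$. So $C_m(w)$ is a dimensional constant times $(h_m/d_m)^{m/2}$. Polar coordinates show that $(m+2)h_m/d_m$ is the mean $t_0^2$ of $t^2$ under the probability measure proportional to $t^{m+1}w(t)dt$. This measure has no atoms, so it charges both $[0,t_0]$ and some $[t_0,t_1]$. Multiplying $w$ by $\frac32$ on the first interval decreases $C_m$ strictly, and doing so on the second increases it strictly.

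Either change multiplies the variances of $O(D)$ of the $X_k$ by $\frac32$. The density of the new law $\tilde\bP$ with respect to $\bP$ has second moment $(2/\sqrt3)^{O(D)}$. Hence $\tilde\bP(E)^2\le e^{CD}\bP(E)$ for every event $E$. By Theorem \ref{th:smooth} for the modified weight, the corresponding deviation has $\tilde\bP$-probability at least $\frac12$ if $\delta$ is small.

\smallskip
(b) In this proof, balls and $C^q$ norms refer to $g$. For any fixed weight, \eqref{eq:sob} and Weyl's law give
\begin{equation}\label{eq:Cq}
\bE\|u^\ve\|_{C^q}\le C\ve^{-m-q}.
\end{equation}
Fix a nonzero function $\chi\ge0$ in $C_c^\infty(1,2)$. We will choose $\ve_j$ inductively, with $\ve_{j+1}\le\ve_j/2$, and put
\[
w(t)=\sum_{j\ge m+3}\ve_j^{6j}\chi(\ve_j^3t).
\]
This is a Schwartz weight. For $\ve=\ve_j$, the function $u^\ve$ has the law of an independent sum $u_-+u_0+u_+$, coming from the terms of index less than, equal to, and greater than $j$.

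We have $u_0=\ve^{3j-2m}F$, where $F$ is the normalized function with weight $\chi$ and parameter $\ve^4$. By \eqref{eq:ET} there is a fixed $\tau$ such that $F$ has on average at least $c\ve^{-4m}$ points that are $\tau$-stable. So some ball $B$ of radius $\ve^2$ contains on average at least $c\ve^{-2m}$ of them. It never contains more than $C\ve^{-2m}$. Hence, with probability at least $c$, it contains at least $c\ve^{-2m}$. If moreover $\|u_\pm\|_{C^2(2B)}\le\ve^{3j}$, then by Lemma \ref{lem:stab} these points persist in the sum, and $\fC^\ve(1)\ge c\ve^{-m}$.

The weight of $u_-$ is fixed before $\ve_j$ is chosen. Put $q=3j+m+5$. By \eqref{eq:Cq}, the symmetric convex event $\|u_-\|_{C^{q+1}}\le\ve^{-m-q-2}$ has probability at least $\frac12$ for small $\ve$. Each derivative of $u_-$ of order $\le q$ at the center of $B$ is a centered Gaussian variable with standard deviation at most $C\ve^{-m-q}$. So it is bounded by $\ve^{3j+1}$ with probability at least $\ve^{3j+m+q+2}$.

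The Khatri--\v Sid\'ak inequality \cite[Ch.~4]{Bog} states that a symmetric convex set and a symmetric slab are positively correlated. So all these events hold together with probability at least $\ve^{N_j}$, where $N_j$ depends only on $j$ and $m$. When they do, Taylor's formula gives
\[
\|u_-\|_{C^2(2B)}\le C\bigl(\ve^{3j+1}+\ve^{2(q-1)-m-q-2}\bigr)\le\ve^{3j}.
\]

By \eqref{eq:Cq}, the term of index $i>j$ contributes at most $C\ve_i^{3i}(\ve_j\ve_i^3)^{-m-2}$ to $\bE\|u_+\|_{C^2}$. Since $i>m+2$, we can choose $\ve_i$ so small that this is at most $2^{-i}\ve_j^{3j}$ for all $j<i$. Then $\|u_+\|_{C^2}\le\ve_j^{3j}$ with probability at least $\frac12$.

Altogether $\bP\bigl(\fC^{\ve_j}(1)\ge c\ve_j^{-m}\bigr)\ge c\ve_j^{N_j}$. It remains to require, when choosing $\ve_j$, that $c\ve_j^{-m}\ge j$ and $\mathfrak p(\ve_j)\le c\ve_j^{N_j}$. \qed

\section{Some examples}\label{s:ex}

\begin{ex}
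The heat kernel weight $e^{-t^2}$ has order $2$. Theorem \ref{th:main} gives the optimal speed $\ve^{-m}$ on analytic manifolds of dimension at most $4$, and on round spheres and flat tori of any dimension. On the remaining analytic manifolds it gives $\ve^{-4}$.
\end{ex}

\begin{ex}
The Poisson kernel weight $e^{-t}$ and the Schwartz weight $\exp(-\sqrt{1+t^2})$ have order $1$. For them the optimal speed holds on every analytic manifold.
\end{ex}

\begin{ex}
The indicator of $[0,1]$, studied in \cite{N2}, has order $\infty$. On $S^m$ it gives the $L^2$-Gaussian polynomial of degree $n\asymp1/\ve$. For small fixed $\delta$, the probability that its number of critical points deviates from the mean by more than $\delta n^m$ lies between $e^{-Cn^m}$ and $e^{-cn^m}$.

On any smooth $M$, the function $u^\ve$ changes only at the values $\ve_n=\lambda_n^{-1/2}\sim cn^{-1/m}$. So for this weight Corollary \ref{cor}(a) gives almost sure convergence as $\ve\to0$ through all real values.
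\end{ex}

\appendix

\section{Spectral estimates}\label{s:spec}
Here $(M,g)$ is analytic and we work in one of the dilated charts of \S\ref{ss:main}. The first lemma uses the standard device of harmonic extension; see \cite{Lin}.

\begin{lemma}\label{lem:bern}
If $j\ge1$, $|\beta|\le j$ and $\kappa\ge\ve j$, then every smooth $f$ satisfies
\[
\|\pa^\beta f\|_{L^2(U_3)}\le C^j\kappa^{|\beta|}\bigl\|(1+\sqrt\Delta/\kappa)^{j+1}f\bigr\| .
\]
\end{lemma}

\begin{proof}
Suppose first that $f$ is a combination of the $\psi_k$ with $\mu_k\le\mu$, where $\mu\ge\ve j$. The function $v=\cosh(t\sqrt\Delta)f$ solves the elliptic equation $(\pa_t^2-\Delta)v=0$. Put $r=j/(2\mu)\le1/(2\ve)$. Then $\|v(t,\cdot)\|\le e^{j/2}\|f\|$ for $|t|\le r$.

Rescaled to a unit ball, the equation on the ball of radius $r$ about $(0,y)$, $y\in U_3$, has uniformly analytic coefficients. By the interior analytic estimates \cite[\S7.5]{H2}, $|\pa^\beta f(y)|$ is at most $C^{|\beta|+1}|\beta|!\,r^{-|\beta|}$ times the root mean square of $v$ on that ball. Squaring and integrating in $y$ gives $\|\pa^\beta f\|_{L^2(U_3)}\le C^j\mu^{|\beta|}\|f\|$.

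In general, apply this to the parts $f_0,f_1,\dots$ of $f$ with $\mu_k$ in $[0,\kappa]$, $(\kappa,2\kappa]$, $(2\kappa,4\kappa]$, and so on. Then sum, using $\|f_i\|\le2^{-(i-1)(j+1)}\|(1+\sqrt\Delta/\kappa)^{j+1}f\|$.
\end{proof}

\begin{lemma}\label{lem:cov}
Given $A\ge1$ and $\rho>0$, there are $\Lambda,C$ with the following property. Let $\sigma\ge4m+4$ be even, let $\kappa\ge\ve\sigma$ and $e^{-\sigma}\le\kappa\le e^\sigma$, and let $Y\subset U_1$ be $(\kappa,\sigma,A)$-interpolating. Then $\Gamma(Y)\ge e^{-C\sigma}(\inf_{\mathcal I}w)\,I$ in each of the following cases:

\noindent{\rm(a)} $\mathcal I=[0,\Lambda\kappa]$;

\noindent{\rm(b)} $\mathcal I=\{\mu\ge0:|\mu^2-\rho^2|\le\Lambda\kappa\}$, provided $\Lambda\kappa\le1$.
\end{lemma}

\begin{proof}
For vectors $b_x\in\bR^m$, $x\in Y$, put $\nu(f)=\sum_xb_x\cdot\pa f(x)$. Since $\bE\,\nu(F)^2=\sum_kw(\mu_k)\nu(\psi_k)^2$, it suffices to prove
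\begin{equation}\label{eq:goal}
\sum_{\mu_k\in\mathcal I}\nu(\psi_k)^2\ge e^{-C\sigma}|b|^2 .
\end{equation}
A unit ball contains at most $e^{C\sigma}$ points of $Y$. So \eqref{eq:sob} gives
\begin{equation}\label{eq:nu}
|\nu(f)|\le e^{C\sigma}|b|\,\bigl\|(1+\Delta)^{\frac{m+1}2}f\bigr\| .
\end{equation}

(a) The function $G(y)=\sum_xL_x(y)^2\,b_x\cdot(y-x)$ is supported in $U_2$ and vanishes on $Y$, and $\nu(G)=|b|^2$. At most $e^{C\sigma}$ of the supports overlap, so $\|\pa^\beta G\|\le e^{C\sigma}\kappa^{|\beta|}|b|$ for $|\beta|\le\sigma$.

For functions $f$ supported in $U_2$ and $n\le\sigma$, put $\eN_n(f)=\max_{|\beta|\le n}(C_0\kappa)^{-|\beta|}\|\pa^\beta f\|$. If $a$ is a fixed analytic function on the undilated chart, then $|\pa^{\beta'}[a(\ve y)]|\le C(C\ve)^{|\beta'|}\beta'!$. Moreover $\binom\beta{\beta'}\beta'!\le\sigma^{|\beta'|}$ for $|\beta|\le\sigma$, and $\ve\sigma\le\kappa$. So for a large constant $C_0$ the Leibniz rule gives $\eN_n(a(\ve\,\cdot)f)\le C\eN_n(f)$.

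The first order coefficients of $\Delta$ carry a factor $\ve\le\kappa$. Hence $\eN_{n-2}(\Delta f)\le C\kappa^2\eN_n(f)$, and by iteration
\[
\|\Delta^{\sigma/2}G\|\le e^{C\sigma}\kappa^\sigma|b| .
\]
Let $G'$ be the part of $G$ with $\mu_k\notin\mathcal I$. By \eqref{eq:nu},
\[
|\nu(G')|\le e^{C\sigma}(1+\Lambda\kappa)^{m+1}\Lambda^{-\sigma}|b|^2\le\tfrac12|b|^2
\]
if $\Lambda$ is a large constant. Thus $\frac12|b|^2\le|\nu(G-G')|\le\|G\|\bigl(\sum_{\mu_k\in\mathcal I}\nu(\psi_k)^2\bigr)^{1/2}$, which gives \eqref{eq:goal}.

(b) Put $\Phi(y)=\rho\,\vartheta(\ve y)/\ve$, so that $|d\Phi|=\rho$, and take instead
\[
G(y)=e^{i\Phi(y)}\sum_xe^{-i\Phi(x)}L_x(y)^2\,b_x\cdot(y-x).
\]
Again $\nu(G)=|b|^2$. We have
\[
e^{-i\Phi}(\Delta-\rho^2)e^{i\Phi}=\Delta-2i\nabla\Phi\cdot\nabla+i(\Delta\Phi),
\]
and $\Delta\Phi$ carries a factor $\ve$. Since $\ve\le\kappa\le1$, this operator has norm at most $C\kappa$ from $\eN_n$ to $\eN_{n-2}$. Hence $\|(\Delta-\rho^2)^{\sigma/2}G\|\le e^{C\sigma}\kappa^{\sigma/2}|b|$.

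For $\mu\notin\mathcal I$ we have $(1+\mu^2)^{\frac{m+1}2}|\mu^2-\rho^2|^{-\sigma/2}\le C(\Lambda\kappa)^{-\sigma/2}$. So $|\nu(G')|\le e^{C\sigma}\Lambda^{-\sigma/2}|b|^2$, and we conclude as in (a).
\end{proof}

\end{document}
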